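\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Potential for Quark Mixing Measurements from\\
Antineutrino-Electron Annihilation at Muon Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Projected CKM measurements with muon collider neutrinos rely on deep inelastic scattering (DIS) and are limited by parton distribution and fragmentation functions. This article shows that $\bar\nu_e e^-\to$ hadrons, in the same beam, determines $|V_{us}/V_{ud}|$ without them. A weighted ratio of strange to non-strange events needs only one $SU(3)$ correction, whose leading term is obtained through order $\alpha_s^4$. The correction is $(1.12\pm0.10)\%$ at a 10 TeV collider, compared with $(6.6\pm0.9)\%$ in $\tau$ decay. At the luminosity of the best DIS projection, the floor on the $|V_{us}|$ uncertainty falls from 0.067\% to 0.055\% on the same target, and to 0.044\% on methane. With a larger exposure, and with estimated theoretical uncertainties included, the precision is 0.05\% at 10 TeV and 0.02\% at 14 TeV. Detector effects are not included.
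\end{abstract}

\section{Overview}

\subsection{Introduction}

Muons decaying in a straight section of a collider ring supply an intense neutrino beam of known composition. Bigi \textit{et al.}~\cite{bigi} surveyed the physics of an experiment in such a beam, which they called a $\nu$MC. One of their principal conclusions was that heavy flavor production in DIS could fix $|V_{cd}|$, $|V_{cs}|$, $|V_{ub}|$ and $|V_{cb}|$ to between one and a few percent. They also mentioned $\bar\nu_e e^-$ annihilation, but only as a probe of low energy QCD.

Here we use annihilation to measure quark mixing. With an electron as the target, and with all final states of a given net flavor summed over, QCD enters only through a vacuum correlator.

\subsection{Current Knowledge of $|V_{us}|$, and Future Expectations}

Leptonic kaon and pion decays currently give $|V_{us}|=0.2254(5)$, a precision of 0.22\% (see Ref.~\cite{etmc}).

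G\'amiz \textit{et al.}~\cite{gamiz} introduced an inclusive alternative, the ratio of strange to non-strange $\tau$ decays. Its $SU(3)$ correction is $0.240\pm0.032$~\cite{pich} on a normalized rate of 3.66, or $(6.6\pm0.9)\%$. This contributes 0.47\% to the uncertainty on $|V_{us}|$, and higher-dimensional condensates are a further concern~\cite{maltman}. A lattice calculation of the strange rate has lowered the theoretical uncertainty to about 0.3\%~\cite{etmc}.

The best $\nu$MC projection is that of Marzocca \textit{et al.}~\cite{mmmw}. They fit six CKM moduli, together with parton distribution and fragmentation functions, to tree-level DIS cross sections. For a 10 TeV collider and 1500 ab$^{-1}$ on tungsten they find 0.067\% for $|V_{us}|$, 0.041\% for $|V_{cd}|$ and 0.0032\% for $|V_{ud}|$. These numbers are \emph{floors}: they leave out every uncertainty that a better calculation or a better detector could remove.

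\subsection{Physics Overview}

Section~\ref{sec:ann} constructs the measurement and Sec.~\ref{sec:delta} calculates its $SU(3)$ correction. Section~\ref{sec:prec} compares the resulting precision with the figures above, and Sec.~\ref{sec:charm} extends the method to $|V_{cd}/V_{cs}|$.

The closest earlier work on the process is that of Brdar \textit{et al.}~\cite{brdar}, who calculated its meson resonances and defined a weak analog of the $R$ ratio. The idea of an inclusive flavor ratio is taken from Ref.~\cite{gamiz}, the polynomial weights from Ref.~\cite{prs}, and all multi-loop coefficients from Refs.~\cite{bck1,bck2,bck3,pp}. To our knowledge, the use of inclusive annihilation for a CKM measurement is new, as is the evaluation of the spin-1 sum rule that it requires.

\section{Hadronic Annihilation at a $\nu$MC}
\label{sec:ann}

\subsection{The Cross Section}

Let $X_q$, with $q=d$ or $s$, denote any hadronic state with the net flavor of $\bar uq$. For the current $\bar u\gamma^\mu(1-\gamma_5)q$, write the sum of the vector and axial correlators as
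\begin{equation}
\Pi_q^{\mu\nu}(P)=(P^\mu P^\nu-sg^{\mu\nu})\,\Pi_q^{(1)}(s)+P^\mu P^\nu\,\Pi_q^{(0)}(s),\qquad s=P^2 .
\end{equation}
Define $\rho_q={\rm Im}\,\Pi_q^{(1)}/\pi$, which equals $1/(2\pi^2)$ for free massless quarks.

The hadronic tensor for $\bar\nu_e(k)\,e^-(p)\to X_q$ is $2\,{\rm Im}\,\Pi_q^{\mu\nu}$. The symmetric part of the spin-averaged lepton tensor is $L^{\mu\nu}=4(k^\mu p^\nu+k^\nu p^\mu-g^{\mu\nu}k\cdot p)$. Up to terms of order $m_e^2/s$, it satisfies $P_\mu L^{\mu\nu}=0$ and $g_{\mu\nu}L^{\mu\nu}=-4s$. Multiplying the contraction by $G_F^2|V_{uq}|^2/2$ and by the flux factor $1/(2s)$ gives
\begin{equation}
\sigma_q=2\pi G_F^2\,|V_{uq}|^2\,s\,\rho_q(s),\qquad s=2m_eE_\nu .
\label{eq:sigma}
\end{equation}
This holds to all orders in QCD. Unlike in $\tau$ decay, only spin-1 states contribute.

\subsection{Beam Spectrum and Event Rates}

In the rest frame of an unpolarized $\mu^-$, the $\bar\nu_e$ is isotropic, with spectrum $12y^2(1-y)$ in $y=2E_\nu/m_\mu$. After the boost, $x=E_\nu/E_\mu$ is uniform between 0 and $y$. Hence
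\begin{equation}
\frac{dN}{dx}=\int_x^1 12y(1-y)\,dy=2h_2(x),
\end{equation}
where $h_2$ belongs to the family
\begin{equation}
h_n(x)=1-(n+1)x^n+nx^{n+1}=(1-x)^2\sum_{j=0}^{n-1}(j+1)x^j .
\end{equation}

Now $x=s/s_0$ with $s_0=2m_eE_\mu$, and $h_2=(1-x)^2(1+2x)$ is exactly the kinematic factor for spin-1 states in $\tau$ decay~\cite{bnp}. Annihilation events weighted by $1/x$ therefore reproduce the spin-1 decay spectrum of a heavy lepton of mass $\sqrt{s_0}$. For $E_\mu=5$ TeV one has $s_0=5.11$ GeV$^2$, well above $m_\tau^2=3.16$ GeV$^2$. A 14 TeV collider~\cite{ns} would give 7.15 GeV$^2$.

For the purpose of counting events, we may replace $2\pi^2\rho_q$ by its approximate average, 1.1. An integrated antineutrino-electron luminosity ${\cal L}_e$ then yields
\begin{equation}
N_q\simeq3.3\,|V_{uq}|^2\,{\cal L}_e\,\frac{G_F^2s_0}{10\pi},\qquad
\frac{G_F^2s_0}{10\pi}=8.62\ {\rm fb}\times\frac{E_\mu}{5\ {\rm TeV}} .
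\label{eq:rate}
\end{equation}
Two exposures will be considered:
\begin{itemize}
\item \emph{Exposure A} is the 1500 ab$^{-1}$ on nucleons of Ref.~\cite{mmmw}. It corresponds to ${\cal L}_e=603$ ab$^{-1}$ for tungsten and 937 ab$^{-1}$ for methane.
\item \emph{Exposure B} is five years with the 5 TeV beam ($1.1\times10^{19}$ useful decays per year) and the methane target (1430 g/cm$^2$) from Tables 1 and 2 of Ref.~\cite{bigi}. It gives ${\cal L}_e=2.95\times10^4$ ab$^{-1}$.
\end{itemize}

\subsection{The Extraction of $|V_{us}/V_{ud}|$}

There is no outgoing neutrino, so $x$ is the total final state energy, including photons, divided by $E_\mu$. Give each event the weight
\begin{equation}
\omega(x)=\frac{h_6(x)}{h_2(x)}=\frac{1+2x+3x^2+4x^3+5x^4+6x^5}{1+2x},
\end{equation}
which lies between 1 and 7. Let $W_q$ be the sum of the weights of the $X_q$ events. By Eq.~\ref{eq:sigma}, its expectation is
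\begin{equation}
\langle W_q\rangle=\frac{4\pi G_F^2{\cal L}_e}{s_0}\,|V_{uq}|^2M_q,\qquad
M_q=\int_0^{s_0}ds\;s\,h_6(s/s_0)\,\rho_q(s).
\end{equation}
The measurement is therefore
\begin{equation}
r^2\equiv\left|\frac{V_{us}}{V_{ud}}\right|^2
=\frac{\langle W_s\rangle}{\langle W_d\rangle}\,\frac1{1-\delta},\qquad
\delta=\frac{M_d-M_s}{M_d}.
\label{eq:main}
\end{equation}

The same relation holds for unweighted counts, with $h_2$ in place of $h_6$. That choice is statistically optimal, but it makes $\delta$ depend on poorly known condensates of dimension 8 and 10.

\subsection{Flux Normalization and Other Flavor-Blind Effects}
\label{sec:flux}

The luminosity cancels in Eq.~\ref{eq:main}. The shape of the spectrum is modified by beam optics~\cite{flux}, muon polarization, radiation from the leptons, atomic electron motion, the $W$ propagator and the energy resolution. Any such effect that is common to both samples replaces $h_6$ by some function $h_6+\eta$. The measured ratio is then multiplied by $(1+\epsilon_s)/(1+\epsilon_d)$, where $\epsilon_q=\int ds\,s\,\eta\,\rho_q/M_q$. Integration by parts gives
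\begin{equation}
|\epsilon_s-\epsilon_d|\le D\int|\eta'(x)|\,dx,\qquad
D=\max_t\left|\int_0^tds\,s\left(\frac{\rho_s}{M_s}-\frac{\rho_d}{M_d}\right)\right| .
\label{eq:bias}
\end{equation}
Any part of $\eta$ that is proportional to $h_6$ drops out exactly.

The bias is thus a product of a shape error and of $SU(3)$ breaking. The number $D$ would be measured in the experiment. The entire $\rho$ meson contributes only $f_\rho^2m_\rho^2/M_d=0.06$ to the integral, so we take $D\simeq0.1$ as a working estimate. Known distortions can be compensated by adjusting $\omega$. An unknown remainder with total variation 0.2\% would then shift $r$ by no more than 0.01\%.

\section{Calculation of the $SU(3)$ Correction}
\label{sec:delta}

\subsection{Reduction to a Single Sum Rule}

Let $\Delta$ denote a $d$ quantity minus the corresponding $s$ quantity. The function $s\Pi^{(1)}$ has no kinematic singularity, so Cauchy's theorem gives
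\begin{equation}
F(t)\equiv\int_0^tds\,s\,\Delta\rho(s)=-\frac1{2\pi i}\oint_{|s|=t}ds\,s\,\Delta\Pi^{(1)}(s).
\label{eq:fesr}
\end{equation}
Since $h_6(1)=0$, integration by parts shows that
\begin{equation}
M_d-M_s=\int_0^1dx\,p(x)\,F(xs_0),\qquad p(x)=-h_6'(x)=42x^5(1-x).
\label{eq:avg}
\end{equation}
This is an average of $F$ over radii with mean $3s_0/4$.

We evaluate Eq.~\ref{eq:fesr} with the operator product expansion (OPE) for three flavors in the $\overline{\rm MS}$ scheme. The notation is $a=\alpha_s/\pi$ and $m^2=m_s^2-m_d^2$. Every condensate of dimension six or more drops out of the contour integral, except through logarithms in its coefficient.

\subsection{The Quark Mass Term}

It is convenient to represent a series $m^2(\mu)\sum_jc_j\,a^j(\mu)$ by its vector of coefficients $c$. The operator $-d/d\ln\mu^2$ then acts as a matrix $\Theta$:
\begin{equation}
(\Theta c)_j=\sum_{i<j}\left(2\gamma_{j-1-i}+i\,\beta_{j-1-i}\right)c_i ,
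\end{equation}
with $\gamma_{0,1,2,3}=1,\ 3.7917,\ 12.420,\ 44.263$ and $\beta_{0,1,2}=9/4,\ 4,\ 10.060$.

Two published results are needed. With $Q^2=-s$, the first is~\cite{bck1,pp}
\begin{equation}
\Delta\left[\Pi^{(1)}+\Pi^{(0)}\right]=\frac{3}{2\pi^2}\,\frac{m^2(Q)}{Q^2}\sum_jk_j\,a^j(Q).
\label{eq:LT}
\end{equation}
The second follows from the Ward identities and the five-loop scalar correlator~\cite{bck2}:
\begin{equation}
\frac s\pi\,{\rm Im}\,\Delta\Pi^{(0)}=-\frac{3}{4\pi^2}\,m^2(\sqrt s)\sum_j\tilde r_j\,a^j(\sqrt s).
\label{eq:L}
\end{equation}
The coefficients $k_j$ and $\tilde r_j$ are listed in Table~\ref{tab:coef}.

\begin{table}[ht]\centering
\begin{tabular}{|l|ccccc|}\hline
order $j$ & 0 & 1 & 2 & 3 & 4\\\hline
$k$ (input) & 1 & 7/3 & 19.933 & 208.75 & not needed\\
$\tilde r$ (input) & 1 & 17/3 & 31.864 & 89.16 & $-536.8$\\\hline
$\pi^{-1}\sin(\pi\Theta)\,k$ & 0 & 2 & 17.5 & 90.55 & 118.6\\
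$c$ & 1 & 5/3 & $-3.136$ & $-91.94$ & $-774$\\
$b$ & 1 & 11/3 & 20.03 & 105.6 & 678\\
$\bar b$ & 1 & 11/3 & 20.18 & 108.8 & 720\\\hline
\end{tabular}
\caption{Inputs and successive steps in the calculation of the quark mass term.}
\label{tab:coef}
\end{table}

Continuing Eq.~\ref{eq:LT} to $Q^2=se^{-i\pi}$ replaces $k$ by $e^{i\pi\Theta}k$. Taking the imaginary part and subtracting Eq.~\ref{eq:L} leaves
\begin{equation}
s\,\Delta\rho=\frac{3}{4\pi^2}\,m^2(\sqrt s)\sum_jc_j\,a^j(\sqrt s),\qquad
c=\tilde r-\frac2\pi\sin(\pi\Theta)\,k .
\label{eq:c}
\end{equation}
Because $\Theta$ raises the order, the unknown coefficient $k_4$ does not enter through order $a^4$.

As a check, the known $m^2/s$ corrections to the flavor-diagonal vector and axial rates~\cite{ckk} are $12a+113.5a^2$ and $-6-22a-94.7a^2$ for three flavors. Their sum is $-6(c_0+c_1a+c_2a^2)$, as it should be.

The relation $dF/dt=t\,\Delta\rho(t)$ now integrates to
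\begin{equation}
F_2(t)=\frac{3t}{4\pi^2}\,m^2(\sqrt t)\sum_jb_j\,a^j(\sqrt t),\qquad b=(1-\Theta)^{-1}c .
\end{equation}

It remains to perform the average in Eq.~\ref{eq:avg}. Under the normalized density proportional to $x^lp(x)$,
\begin{equation}
\langle x^u\rangle=\frac{(6+l)(7+l)}{(6+l+u)(7+l+u)} .
\label{eq:mellin}
\end{equation}
The mass term has $l=1$. Choose $\mu^2=s_0e^{-15/56}$ and let $L=\ln(t/\mu^2)$. The first four moments of $L$ are then $0$, $0.0360$, $-0.0097$ and $0.0079$. The averaged coefficients, $\bar b=\langle e^{-L\Theta}\rangle\,b$, complete Table~\ref{tab:coef}, and
\begin{equation}
(M_d-M_s)_2=\frac{9s_0}{16\pi^2}\,m^2(\mu)\,B,\qquad B=\sum_j\bar b_j\,a^j(\mu).
\end{equation}

\subsection{The Quark Condensate Term}

Let $O_4=\langle m_s\bar ss-m_d\bar dd\rangle$. Its contributions to the correlators are~\cite{bnp,pp}
\begin{equation}
\Delta\left[\Pi^{(1)}+\Pi^{(0)}\right]=-\frac{2O_4}{s^2}\left(1-a-\frac{13}3a^2\right),\qquad
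\Delta\Pi^{(0)}=-\frac{2O_4}{s^2}.
\end{equation}
The tree-level terms cancel in $\Delta\Pi^{(1)}$, which is the combination that annihilation selects. Equation~\ref{eq:fesr} gives $F_4=-2O_4(a+\frac{13}3a^2)$ at the scale $\sqrt t$.

For $l=0$, Eq.~\ref{eq:mellin} gives $\langle L\rangle=-1/24$, so
\begin{equation}
(M_d-M_s)_4=-2O_4\left[a(\mu)+4.43\,a^2(\mu)\right].
\end{equation}
The Born term of order $m_s^4$ in $F$ is $-3m_s^4/(4\pi^2)$. It changes $\delta$ by about $10^{-5}$ and will be dropped.

\subsection{Numerical Result}

The denominator $M_d$ is needed only to about 1\%. We use the massless series~\cite{bck3}
\[
2\pi^2\rho_d=1+a+1.640a^2-10.28a^3-106.9a^4 .
\]
The steps above are repeated with $\gamma_j=0$, with $(1-\Theta/2)^{-1}$ in place of $(1-\Theta)^{-1}$, and with $l=2$. They give
\begin{equation}
M_d=\frac{7s_0^2}{48\pi^2}\,G,\qquad G=1+a+2.69a^2-2.4a^3-96a^4 .
\end{equation}
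Collecting terms, the correction in Eq.~\ref{eq:main} is
\begin{equation}
\delta=\frac1G\left[\frac{27}{7}\,\frac{m^2}{s_0}\,B-\frac{96\pi^2}{7}\,\frac{O_4}{s_0^2}\left(a+4.43a^2\right)\right].
\label{eq:delta}
\end{equation}

For $E_\mu=5$ TeV the scale is $\mu=1.98$ GeV. There we take $\alpha_s=0.300\pm0.005$, $m_s=93.3\pm1.0$ MeV and $m_d=4.7$ MeV, in line with lattice averages~\cite{flag}. For $O_4$ we use the lowest order chiral value, $-1.9\times10^{-3}$ GeV$^4$~\cite{pp}. Then $G=1.110$, $M_d=0.428$ GeV$^4$ and
\begin{equation}
B=1+0.350+0.184+0.095+0.060=1.689 .
\end{equation}
The two terms of Eq.~\ref{eq:delta} are 1.00\% and 0.12\%.

For $E_\mu=7$ TeV, running the inputs to $\mu=2.34$ GeV gives $a=0.0878$ and $m^2=7.92\times10^{-3}$ GeV$^2$. Then $B=1.594$ and $G=1.101$, and the two terms are 0.618\% and 0.056\%.

\subsection{Estimated Uncertainties}

Table~\ref{tab:err} lists the uncertainties on $\delta$. As in any sum rule analysis, they are estimates and not rigorous bounds.

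\begin{table}[ht]\centering
\begin{tabular}{|l|cc|}\hline
source of uncertainty & $E_\mu=5$ TeV & $E_\mu=7$ TeV\\\hline
truncation of $B$ & 3.5 & 1.7\\
$m_s$ and $\alpha_s$ & 2.5 & 1.5\\
quark condensate term & 4.8 & 2.2\\
dimension six logarithms & 2.4 & 0.8\\
flavor-dependent QED & 2.3 & 2.3\\
duality violation & 7.3 & 0.6\\\hline
sum in quadrature & 10.3 & 4.0\\
central value of $\delta$ & 112 & 67\\\hline
resulting uncertainty on $r$ & 0.052\% & 0.020\%\\\hline
\end{tabular}
\caption{Estimated uncertainties on $\delta$, in units of $10^{-4}$ except in the last row.}
\label{tab:err}
\end{table}

The truncation uncertainty is the last known term of $B$. Doubling it would raise the final 5 TeV entry from 0.052\% to 0.060\%. The condensate term is assigned an uncertainty of 40\%, which combines 26\% for $O_4$ with the 30\% share of its last known order.

A logarithm in a dimension six coefficient $C_6$ adds roughly $a\,\Delta C_6/t$ to $F$, and $\langle1/t\rangle=7/(5s_0)$. We take $|\Delta C_6|=0.004$ GeV$^6$. This is 30\% of the large non-strange value, $|C_6|=0.013$ GeV$^6$, found in Ref.~\cite{boito16}.

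The $d$ and $s$ quarks have equal charges, so every electroweak correction cancels in Eq.~\ref{eq:main} when $m_s=m_d$. The large logarithms from radiation off the electron are flavor-blind and were treated in Sec.~\ref{sec:flux}. We have not calculated the remainder, and estimate it as $(\alpha/\pi)D$.

Duality violation is the part of $\rho_q$ that the OPE misses. It adds $-\int_t^\infty ds\,s\,\Delta\rho^{DV}$ to $F(t)$, and we estimate it with the ansatz of Ref.~\cite{cgp},
\begin{equation}
\rho^{DV}(s)=e^{-\kappa-\gamma s}\sin(\phi+\beta s).
\end{equation}
Insert this in Eq.~\ref{eq:avg} and set $z=(\gamma-i\beta)s_0$. For any phase $\phi$, one such term changes $M_q$ by at most $e^{-\kappa}s_0^2|J(z)|$, where
\begin{align}
J(z)&=\int_0^1dx\,(7x^7-6x^8)\,e^{-zx}+\int_1^\infty dx\,x\,e^{-zx}\nonumber\\
&=\frac{7\cdot7!}{z^8}-\frac{6\cdot8!}{z^9}+e^{-z}\sum_{j=2}^8\frac{w^{(j)}(1)}{z^{j+1}},\qquad w(x)=xh_6(x).
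\end{align}
Radii below 1.55 GeV$^2$, where the ansatz is not meant to apply, carry only 0.4\% of the average. In an experiment, $F(t)$ could be taken from the data there.

For each channel we choose a fit from Ref.~\cite{boito14} that gives a large effect. With $s$ in GeV$^2$, these have $(\kappa,\gamma,\beta)=(3.53,\,0.59,\,3.71)$ for the vector current and $(1.56,\,1.44,\,1.99)$ for the axial current. At 5 TeV they give $|J|=3.1\times10^{-4}$ and $6.7\times10^{-5}$. The corresponding relative changes in $M_d$ are $5.6\times10^{-4}$ and $8.6\times10^{-4}$. At 7 TeV these fall to $0.6\times10^{-4}$ and $0.4\times10^{-4}$.

We model the strange oscillations by displacing the non-strange ones by $\Delta s=m_K^2-m_\pi^2=0.22$ GeV$^2$. In the flavor difference each amplitude is then multiplied by $|1-e^{(\gamma-i\beta)\Delta s}|$, which is 0.86 for the vector and 0.63 for the axial channel. Table~\ref{tab:err} adds the two in quadrature. If the two flavors instead had equal amplitudes and unrelated phases, the final 5 TeV entry would be 0.064\%. The oscillations could also be fitted to the annihilation data and subtracted, but we take no credit for this.

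\section{Expected Precision on $|V_{us}|$}
\label{sec:prec}

\subsection{Statistical Sensitivity}

For Poisson statistics, the variance of $W_q$ is the expected sum of the squared weights. With the approximation used in Eq.~\ref{eq:rate},
\begin{equation}
\frac{\sigma_r}{r}=\frac12\sqrt{K\left(\frac1{N_s}+\frac1{N_d}\right)},\qquad
K=\frac{\int xh_2\,dx\,\int xh_6^2/h_2\,dx}{\left(\int xh_6\,dx\right)^2}.
\end{equation}
The three integrals are $3/20$, $0.696$ and $7/24$, so $K=1.23$. An unweighted count has $K=1$, so the weighting increases the statistical uncertainty by only 11\%.

Table~\ref{tab:prec} gives the results. Since DIS is projected to fix $|V_{ud}|$ to 0.0032\%, the relative uncertainties on $r$ also apply to $|V_{us}|$, without assuming unitarity.

\begin{table}[ht]\centering
\begin{tabular}{|c|l|c|cc|c|}\hline
$E_\mu$ & exposure & $N_s$ & \multicolumn{2}{c|}{statistical} & total\\
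 & & & unweighted & weighted & \\\hline
5 TeV & A, tungsten & $8.6\times10^5$ & 0.055\% & 0.061\% & 0.080\%\\
5 TeV & A, methane & $1.3\times10^6$ & 0.044\% & 0.049\% & 0.072\%\\
5 TeV & B, methane & $4.2\times10^7$ & 0.008\% & 0.009\% & 0.053\%\\\hline
7 TeV & A, methane & $1.9\times10^6$ & 0.037\% & 0.042\% & 0.046\%\\
7 TeV & B, methane & $5.9\times10^7$ & 0.007\% & 0.007\% & 0.022\%\\\hline
\end{tabular}
\caption{Projected uncertainties on $|V_{us}/V_{ud}|$. The total combines the weighted statistical uncertainty with Table~\ref{tab:err}. Detector effects are not included.}
\label{tab:prec}
\end{table}

\subsection{Comparisons with Other Processes}

Consider first the floor, in the sense of Ref.~\cite{mmmw}. The correction $\delta$ is fixed by QCD alone. Integrals of this kind can be obtained from Euclidean lattice correlators with no assumption of duality, as has been done for $\tau$ decay~\cite{etmc}. Its uncertainty is therefore reducible, and the floor is the statistical uncertainty of the unweighted count.

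For the same beam, luminosity and target, this floor is 0.055\%, compared with 0.067\% for DIS. It is 0.044\% on methane, which has more electrons per nucleon.

With today's theoretical uncertainties added, annihilation alone at 5 TeV and exposure A is somewhat less precise than the DIS floor, which has no such allowance. The two samples are independent, however. Combining them on tungsten improves 0.067\% to 0.051\%, even when the whole of Table~\ref{tab:err} is charged to annihilation and nothing is added for DIS.

The last three rows of Table~\ref{tab:prec} are below 0.067\% on their own, although DIS would also benefit from their larger exposure or energy. They are four to ten times more precise than present kaon decays. At 5 TeV the theoretical uncertainty is nine times smaller than that of the conventional $\tau$ sum rule, and six times smaller than that of its lattice version.

\subsection{Detector Requirements}

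The kinematics favors a fully inclusive measurement. Along the antineutrino direction, the positive quantities $E_i-p_{zi}$ of the final particles sum to $m_e$. Each particle therefore obeys $m_i^2+p_{Ti}^2\le2m_eE_i$, and so
\begin{equation}
E_i\ge\frac{m_i^2}{2m_e},\qquad \frac{p_{Ti}}{E_i}\le\frac{m_e}{m_i}.
\end{equation}
Every charged pion has at least 19 GeV and lies within 3.7 mrad of that direction. Every kaon has at least 238 GeV and lies within 1.1 mrad. There are no soft or wide-angle hadrons to be lost.

The demands on the detector are nevertheless severe. It must determine the net strangeness of each event, including neutral kaons, which is a stronger requirement than the charged kaon tag of Ref.~\cite{mmmw}. The target would have to be divided into thin stations, so that hadrons are identified before they interact. Charm and $\tau$ decays must be recognized, and scattering from nuclei must be rejected; Ref.~\cite{brdar} discusses cuts for the latter.

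Each of the following uncertainties would contribute 0.02\% to $r$:
\begin{itemize}
\item $4\times10^{-4}$ on the relative efficiency for the two samples;
\item $2\times10^{-5}$ on the probability of tagging a non-strange event as strange, since $N_d/N_s\simeq19$;
\item $3\times10^{-4}$ on the relative energy scale of the two samples, since $\langle x\omega'\rangle/\langle\omega\rangle\simeq1.3$. The unweighted count is free of this effect.
\end{itemize}
We have not shown that a real detector can reach these levels.

\section{Analyses Involving Charm: the Extraction of $|V_{cd}/V_{cs}|$}
\label{sec:charm}

Reference~\cite{bigi} suggested obtaining $|V_{cd}/V_{cs}|$ from diffractive $D^*$ and $D_s^*$ production, and noted that $SU(3)$ breaking could limit the method. A 5 TeV beam produces both mesons as annihilation resonances~\cite{brdar}, with no need for a model of diffraction. Setting $\rho=f_V^2\,\delta(s-m_V^2)$ in Eq.~\ref{eq:sigma} gives, at Born level,
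\begin{equation}
N_V=4\pi G_F^2{\cal L}_e\,|V_{cq}|^2f_V^2\,x_Vh_2(x_V),\qquad x_V=m_V^2/s_0 .
\end{equation}
For $f_{D^*}\simeq0.23$ GeV and $f_{D_s^*}\simeq0.27$ GeV, exposure A on methane yields $1.5\times10^5$ and $1.7\times10^6$ events. These fix $|V_{cd}/V_{cs}|\,f_{D^*}/f_{D_s^*}$ with a statistical uncertainty of 0.14\%.

At the 100 TeV collider contemplated in Ref.~\cite{bigi}, $s_0=51$ GeV$^2$ is far above the charm threshold. Equation~\ref{eq:main} then applies to $\bar cd$ and $\bar cs$ final states, and no decay constants are needed. With $u=m_c^2/s$ and $v=m_q^2/s$, the Born spectral function is
\begin{equation}
2\pi^2\rho=\sqrt{(1-u-v)^2-4uv}\,\left[1-\frac{u+v}2-\frac{(u-v)^2}2\right].
\end{equation}
Its derivative with respect to $v$ at $v=0$ is $-\frac32(1+u^2)$. The Born flavor difference thus has no correction of first order in $m_c^2/s$, while the denominator is reduced by about 10\%.

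Equation~\ref{eq:delta} then gives $\delta\simeq6\times10^{-4}$. Exposure A on methane would contain about $1.1\times10^7$ Cabibbo-suppressed charm events, for a weighted statistical uncertainty of 0.017\%. Allowing 50\% on $\delta$, together with the QED entry of Table~\ref{tab:err}, we estimate a total of about 0.03\% on $|V_{cd}/V_{cs}|$. The method offers no improvement for $|V_{ub}|$ or $|V_{cb}|$ at these energies.

\section{Summary}

The atomic electrons in a $\nu$MC target allow quark mixing to be measured independently of nucleon structure, fragmentation and the beam normalization. Subject to the detector requirements above, the results are:
\begin{itemize}
\item a relation between a weighted event ratio and $|V_{us}/V_{ud}|^2$, whose only hadronic input is $\delta=(1.12\pm0.10)\%$ at a 10 TeV collider;
\item a floor on the $|V_{us}|$ uncertainty of 0.044--0.055\%, below the 0.067\% of DIS at the same luminosity;
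\item a precision, including estimated theoretical uncertainties, of 0.05\% at 10 TeV and 0.02\% at 14 TeV for the larger exposure;
\item a corresponding determination of $|V_{cd}/V_{cs}|$, to about 0.03\%, at a 100 TeV collider.
\end{itemize}
The most useful next steps would be a lattice calculation of $\delta$ and a study of strangeness tagging in these few-particle final states.

\end{document}
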